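# Collapse and dimension of the interface in metric gluings of Liouville quantum gravity disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fredes and Sepúlveda showed that if the boundary of a Brownian disk is glued to itself along an independent Brownian continuum random tree, then the metric quotient shrinks the tree to a point. The Brownian disk is the $\gamma$-Liouville quantum gravity (LQG) disk with $\gamma=\sqrt{8/3}$.

We show that this is the endpoint of a phase transition. The tree collapses for $\gamma\le\sqrt{8/3}$. For $\gamma>\sqrt{8/3}$ the quotient is a sphere in which the tree is embedded. The tree then has Hausdorff dimension $d_\gamma/2$ and its branches have dimension $d_\gamma/4$, where $d_\gamma$ is the dimension of $\gamma$-LQG.

The main tool is a formula for the dimension of the interface when LQG disks are glued along an arbitrary tree or an arbitrary circle homeomorphism. It also shows that disks with different values of $\gamma$ can always be glued by boundary length without collapse, and that $2/d_\gamma$ is the sharp Hölder exponent for a gluing map to prevent collapse.

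## 1 Introduction

### 1.1 Overview

Fix $\gamma\in(0,2)$ and let $h$ be a free-boundary Gaussian free field (GFF) on the unit disk. The associated *Liouville quantum gravity (LQG)* surface carries a boundary length measure $\nu_h$ [DS] and a metric $D_h$ [DDDF, GM2], which extends to the closed disk [HM]. The Hausdorff dimension $d_\gamma$ of this metric exceeds $2$, is strictly increasing in $\gamma$, and equals $4$ at $\gamma=\sqrt{8/3}$ [DG, GP]. At that value the quantum disk is the Brownian disk [MS].

One can identify boundary points of such surfaces and pass to the metric quotient. This is the continuum version of gluing planar maps along their boundary edges. Unlike the discrete operation, it can shrink the interface to a single point. As far as we know, whether this happens has been decided for LQG surfaces in two situations.

- *Two surfaces with the same $\gamma$, glued by boundary length.* The conformal welding is an LQG surface decorated by an SLE curve [S, DMS], and its metric bounds the quotient from below, so there is no collapse. In fact the two metrics agree. This was proved by Gwynne and Miller [GM1] for $\gamma=\sqrt{8/3}$ and by Hughes and Miller [HM] for all $\gamma$.
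- *A Brownian disk glued along a Brownian continuum random tree (CRT).* This is the *shocked map*, the continuum counterpart of the tree-decorated quadrangulations of [FS1]. Fredes and Sepúlveda [FS2] proved that the tree collapses.

For flat surfaces, a singular gluing homeomorphism collapses the interface [GM1, Lemma 2.2]. Ikonen [I] studies the analogous gluing of two hemispheres in detail.

In this paper we treat every $\gamma\in(0,2)$, every tree coded by a continuous function, and every circle homeomorphism. To each arc of the interface we attach a number $\Delta$, computed from the gluing maps and $d_\gamma$ alone. The arc collapses if $\Delta<1$, and it has Hausdorff dimension exactly $\Delta$ if $\Delta>1$. The borderline case $\Delta=1$ is not decided in general. For the CRT it occurs only at $\gamma=\sqrt{8/3}$, so there the answer is complete.

The proofs use neither SLE nor conformal welding.

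### 1.2 Gluing along a Brownian tree and other special cases

Write $\mathbb T=\mathbb R/\mathbb Z$. All disks have boundary length one, and we parameterize the boundary by $\mathbb T$ according to length, starting from a uniformly chosen point. The quotient pseudometric is denoted by $\widetilde D$. We call a gluing *non-degenerate* if $\widetilde D$ is a metric which induces the quotient topology.

To glue a disk *along a tree*, we identify two boundary points whenever the contour of the tree is at the same place at the two corresponding times.

**Theorem 1.1.** *Glue a $\gamma$-quantum disk along an independent Brownian CRT $\mathcal T$. Almost surely, the following hold.*

1. *If $\gamma\le\sqrt{8/3}$, then $\mathcal T$ has $\widetilde D$-diameter zero.*
2. *If $\gamma>\sqrt{8/3}$, then the gluing is non-degenerate, and the glued space is a topological sphere in which $\mathcal T$ is embedded. With respect to $\widetilde D$, every arc of $\mathcal T$ has Hausdorff dimension $d_\gamma/4$, and $\mathcal T$ has Hausdorff dimension $d_\gamma/2$.*

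The case $\gamma=\sqrt{8/3}$ is due to Fredes and Sepúlveda [FS2, Theorem 1.1].

Next we glue two disks whose parameters need not agree. No independence is required.

**Theorem 1.2.** *Let $\gamma_1,\gamma_2\in(0,2)$, and couple a $\gamma_1$-quantum disk and a $\gamma_2$-quantum disk in any way. Almost surely, every length-preserving identification of their boundaries gives a non-degenerate gluing in which each arc of the interface has Hausdorff dimension $\min(d_{\gamma_1},d_{\gamma_2})/2$.*

Our last special case says how irregular the identification may be.

**Theorem 1.3.** *Let $a\in(0,1]$. Glue two independent $\gamma$-quantum disks along a deterministic homeomorphism $f$ of $\mathbb T$.*

1. *If $a>2/d_\gamma$ and $f$ is $a$-Hölder, then the gluing is a.s. non-degenerate. The same holds for one disk glued along a deterministic tree with an $a$-Hölder contour function.*
2. *If $a<2/d_\gamma$, then there is an $a$-Hölder $f$ for which the interface a.s. has $\widetilde D$-diameter zero.*

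For Brownian disks the threshold is $1/2$. In particular, many singular homeomorphisms give non-degenerate gluings.

### 1.3 Background on LQG disks and trees

We use the constants
$$Q=\frac2\gamma+\frac\gamma2,\qquad \xi=\frac{\gamma}{d_\gamma},\qquad \theta=\frac2{d_\gamma}\in(0,1).$$

**Definition 1.4.** A *$\gamma$-LQG disk* is a random distribution $h$ on the unit disk $\mathbb D$, normalized by $\nu_h(\partial\mathbb D)=1$, whose law modulo additive constant is absolutely continuous with respect to that of the free-boundary GFF. Its *boundary curve* $b:\mathbb T\to\partial\mathbb D$ is the counterclockwise parameterization by $\nu_h$-length with $b(0)=1$.

The unit boundary length quantum disk of [DMS] has an embedding of this form. Indeed, by [AHS, Theorem 1.2], embedding the quantum disk according to Haar measure gives the Liouville field. On $\mathbb D$ and modulo additive constant, this field has the same null sets as the free-boundary GFF.

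Let $e:[0,1]\to[0,\infty)$ be continuous and not identically zero, with $e(0)=e(1)=0$. The *tree with contour function $e$* is the quotient of $\mathbb T$ in which $s\le t$ are identified when $e(s)=e(t)=\min_{[s,t]}e$. It is a compact real tree, rooted at the image of $0$, and the image of $t$ has height $e(t)$. The Brownian CRT corresponds to a normalized Brownian excursion.

### 1.4 General gluings

**Definition 1.5.** A *gluing pattern* consists of a space $\Sigma$ and maps $\pi_1,\dots,\pi_k:\mathbb T\to\Sigma$ of one of two types.

- *Circle type:* $k=2$, $\Sigma$ is a circle, and $\pi_1,\pi_2$ are homeomorphisms.
- *Tree type:* $k=1$, $\Sigma$ is a tree as in Section 1.3, and $\pi_1$ is the quotient map.

For $i\le k$, let $h_i$ be a $\gamma_i$-LQG disk with boundary curve $b_i$, put $\theta_i=2/d_{\gamma_i}$, and let $U_i\in\mathbb T$ be a root. In the disjoint union of the $k$ closed disks, set
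$$b_i(s+U_i)\sim b_j(t+U_j)\quad\text{whenever}\quad \pi_i(s)=\pi_j(t).$$
The quotient $X$ contains $\Sigma$, which we call the *interface*.

**Definition 1.6.** For $E\subset\Sigma$, let
$$\Delta(E)=\inf\Big\{\max_i\frac{\dim A_i}{\theta_i}\ :\ A_i\subset\mathbb T,\ \ E\subset\bigcup_i\pi_i(A_i)\Big\},$$
where $\dim A_i$ is the Euclidean Hausdorff dimension.

For example, if time $t$ on the first disk is glued to time $f(t)$ on the second, then
$$\Delta(E)=\tfrac12\inf_{A\subset E}\max\big\{d_{\gamma_1}\dim A,\ d_{\gamma_2}\dim f(E\setminus A)\big\}.\tag{1.1}$$

**Theorem 1.7.** *Let $h_1,\dots,h_k$ be coupled in any way. Almost every realization of these fields has the following property. Fix any gluing pattern, and choose the roots at random so that each $U_i$ is uniform on $\mathbb T$. Then, with probability one over the roots:*

1. *Every arc $\Gamma\subset\Sigma$ satisfies $\dim(\Gamma;\widetilde D)\le\Delta(\Gamma)$. If $\Delta(\Gamma)<1$, then $\Gamma$ has $\widetilde D$-diameter zero.*
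2. *Every arc $\Gamma$ with $\Delta(\Gamma)>1$ satisfies $\dim(\Gamma;\widetilde D)=\Delta(\Gamma)$.*
3. *If $\Delta(\Gamma)>1$ for all arcs $\Gamma$, then the gluing is non-degenerate.*

The pattern may depend on the fields, and the roots may depend on each other.

### 1.5 Basic notation

An *interval* of $\mathbb T$ is a closed connected proper subset. An *arc* is a homeomorphic image of $[0,1]$. We write $|A|$ for Lebesgue measure and $|s-t|$ for the distance in $\mathbb T$ or $\mathbb R$. Hausdorff dimension with respect to a pseudometric $D$ is written $\dim(\cdot\,;D)$. The Euclidean ball is $B_r(x)$, and $\mathbb H$ is the open upper half-plane. The letter $C$ denotes a finite constant, possibly random, which may change from line to line.

### 1.6 Outline

Section 2 collects facts about quotients and about the LQG metric. In Section 3 we show that the endpoints of a boundary interval of length $\ell$ are within distance $\ell^{\theta-o(1)}$, and that the intervals whose endpoints are much closer than this cover little of the boundary. In Section 4 we deduce Theorem 1.7 from these two estimates, and then prove Theorems 1.1–1.3.

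## 2 Metric space preliminaries

### 2.1 Quotients and gluing patterns

For $x,y\in X$, the quotient pseudometric $\widetilde D(x,y)$ is the infimum of $\sum_{j=1}^nD_{h_{i_j}}(x_j,y_j)$ over finite *chains*. In a chain, $x_j$ and $y_j$ lie in disk $i_j$, we have $y_j\sim x_{j+1}$, and $x_1,y_n$ represent $x,y$. An interior point is equivalent only to itself. So, by the triangle inequality, distances between points of $\Sigma$ can be computed using chains of boundary points.

The function $\widetilde D$ is continuous on $X\times X$. It separates each interior point from every other point, because interior points lie at positive distance from the boundary. Since $X$ is compact, the gluing is non-degenerate as soon as $\widetilde D$ separates the points of $\Sigma$.

**Lemma 2.1.** *Every gluing pattern has the following properties.*

1. *Outside a countable exceptional set, each point of $\Sigma$ has at most two preimages under each $\pi_i$.*
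2. *For each parameterized arc $\Gamma:[0,1]\to\Sigma$ there is a monotone $\sigma:[0,1]\to\mathbb R$ with $\pi_1(\sigma(y))=\Gamma(y)$.*
3. *There is a countable family $\mathcal A$ of arcs such that every arc $\Gamma$, apart from its endpoints, is covered by members of $\mathcal A$ contained in $\Gamma$.*

*Proof.* These are clear for a circle, so let $\Sigma$ be a tree.

If $s<t<u$ have the same image, choose rationals $q\in(s,t)$ and $q'\in(t,u)$. Then $t$ minimizes $e$ on $[q,q']$, and all such minimizers have the same image. This proves (1).

For (2), run the contour from a visit to $\Gamma(0)$ and let $\sigma(y)$ be its first visit to $\Gamma(y)$.

For (3), consider the points at rational heights on the ancestral lines of the points $\pi_1(q)$, $q\in\mathbb Q$. They are dense in every arc. Let $\mathcal A$ consist of the arcs joining two of them. ∎

Like Hausdorff dimension, $\Delta$ is monotone, vanishes on points, and satisfies $\Delta(\bigcup_nE_n)=\sup_n\Delta(E_n)$.

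### 2.2 Remarks on collapse

This subsection is informal and is not used in the proofs.

Suppose that the distance between boundary points at times $s$ and $t$ were exactly $|s-t|^\theta$. A branch of the CRT is covered by the images of about $\ell^{-1/2}$ intervals of length $\ell$. A chain which crosses these intervals, and skips the subtrees between them, costs about $\ell^{\theta-1/2}$. This suggests a transition at $\theta=1/2$, that is, at $d_\gamma=4$.

The difficulty is in the lower bound. The boundary of an LQG disk can come unusually close to itself, and a chain is free to seek out such pinches and link them through the identifications. There is also no known ambient metric to compare with.

We avoid counting chains. We put a Frostman measure on the interface and discard every point which has a preimage inside a short pinch. Since the roots are uniform, little mass is discarded. Every chain must cross the remaining mass, and a step across a short pinch crosses none of it. A related first moment argument, based on the independence of a geodesic and an SLE interface, appears in [GM1, Section 4.2]. For dimension lower bounds obtained from real-valued Lipschitz functions, see [BGH].

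### 2.3 The LQG metric

Let $h$ be the free-boundary GFF on $\mathbb H$. Write $h_r(x)$ for its average over the semicircle of radius $r$ about $x\in\mathbb R$, and normalize by $h_1(0)=0$. We use the following facts.

- **Locality and Weyl scaling** [GM2]. $D_h$ is a length metric on $\mathbb H$, and lengths of paths in an open set $V$ are determined by $h|_V$. Almost surely, for all continuous $g$, adding $g$ to $h$ multiplies the length element by $e^{\xi g}$. If $g$ is continuous on $\overline{\mathbb H}$, then $\nu_{h+g}=e^{\gamma g/2}\nu_h$.
- **Coordinate change** [DS, GM3]. For a deterministic conformal map $\phi$, the metric and boundary measure of $h\circ\phi+Q\log|\phi'|$ are a.s. the pullbacks of those of $h$.
- **Boundary extension** [HM, Proposition 1.7]. $D_h$ extends by continuity to a metric on $\overline{\mathbb H}$ which induces the Euclidean topology. By Weyl scaling, the same holds for $h+g$ when $g$ is continuous on $\overline{\mathbb H}$. Using two charts, it also holds for LQG disks.
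- **Moments** [RV, Theorems 2.11 and 2.12]. For a nondegenerate compact interval $J$, we have $\mathbb E[\nu_h(J)^\lambda]<\infty$ for all $\lambda\in(-\infty,4/\gamma^2)$.

Set
$$M(x,r)=r^{\gamma Q/2}e^{\gamma h_r(x)/2},\qquad h^{x,r}=h(x+r\,\cdot)-h_r(x).$$
Then $h^{x,r}$ has the law of $h$. Since $\theta\gamma/2=\xi$, almost surely
$$\nu_h(x+rA)=M(x,r)\,\nu_{h^{x,r}}(A),\qquad D_h(x+rz,x+rw)=M(x,r)^\theta D_{h^{x,r}}(z,w).\tag{2.1}$$
If $B_r(x)\subset B_R(y)$, then $h_r(x)-h_R(y)$ is centered Gaussian with variance $2\log(R/r)$, and it is independent of the restriction of $h^{x,r}$ to $B_1(0)\cap\mathbb H$.

We need two estimates which are known for the whole-plane GFF $h'$.

**Lemma 2.2.** *For a closed rectangle contained in $\mathbb H$, the infimum of the $D_h$-lengths of paths in the rectangle which join two given opposite sides has finite moments of all positive orders.*

*Proof.* Normalize $h'$ to have mean zero on the unit circle. Let $V$ be a connected open set and $K_1,K_2\subset V$ disjoint nondegenerate continua. By [DFGPS, Proposition 3.1], the $D_{h'}$-distance from $K_1$ to $K_2$ within $V$ has an upper tail which decays faster than any power. Taking $V$ to be a slightly longer and thinner rectangle gives the lemma for $h'$.

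On $\mathbb H$, each of $h$ and $h'$ is a zero-boundary GFF plus a Gaussian harmonic function. We can therefore couple them so that $h-h'$ is a continuous Gaussian function on $\mathbb H$. Its maximum on the rectangle has a Gaussian tail. Weyl scaling and the Cauchy–Schwarz inequality finish the proof. ∎

**Lemma 2.3.** *For each $A>0$ there are deterministic $p_0<1$ and $C$ with the following property. Let $x\in\mathbb R$ and $r_j=8^{-j}r_0$. Let $E_j$ be an event of probability at least $p_0$ which is determined by the restriction of $h-h_{r_j}(x)$ to $\{z\in\mathbb H:r_j/8<|z-x|<3r_j/4\}$. Then the probability that none of $E_1,\dots,E_N$ occurs is at most $Ce^{-AN}$.*

*Proof.* For $h'$, with circles and annuli in place of semicircles and half-annuli, this is contained in [GM4, Lemma 3.1]. Realize $h$ as $(h'(z)+h'(\bar z))/\sqrt2$. Then each $E_j$ is an event of that kind for $h'$. ∎

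## 3 The boundary of an LQG disk

### 3.1 Pinches

Let $h$ be a $\gamma$-LQG disk with boundary curve $b$. An interval $I\subset\mathbb T$ with endpoints $s,t$ is an *$\epsilon$-pinch* if
$$D_h(b(s),b(t))<|I|^{\theta+\epsilon}.$$
For $\rho\in(0,1/2]$, let $P_\epsilon(\rho)$ be the union of the $\epsilon$-pinches of length less than $\rho$. A slight enlargement of a pinch is a pinch, so this set is open.

**Proposition 3.1.** *Almost surely, for each $\epsilon\in(0,\theta)$ there are $C,\kappa>0$ such that*
$$D_h(b(s),b(t))\le C|s-t|^{\theta-\epsilon}\quad\text{for all }s,t\in\mathbb T,\tag{3.1}$$
$$|P_\epsilon(\rho)|\le C\rho^\kappa\quad\text{for all }\rho\in(0,1/2].\tag{3.2}$$

Hölder estimates with respect to boundary length appear in [GM1, Lemma 3.2] and [HM, Section 4]. The same scaling underlies the $d_\gamma/2$-variation studied in [B]. We include a proof of (3.1) because the exact exponent matters here. All of our lower bounds rest on (3.2).

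### 3.2 Length and distance estimates

Until the proof of Proposition 3.1, $h$ is the free-boundary GFF on $\mathbb H$, and $g$ is any random continuous function on $\overline{\mathbb H}$.

Let $J\subset[-3/4,3/4]$ be a short interval. By (2.1) and the independence stated after it,
$$\mathbb E[\nu_h(J)^\lambda]=C_\lambda|J|^{1+(\lambda-1)(1-\gamma^2\lambda/4)},\qquad\lambda<4/\gamma^2.$$
Apply this to dyadic intervals, once with $\lambda\in(1,4/\gamma^2)$ and once with $\lambda=-1$. Markov's inequality and the Borel–Cantelli lemma give deterministic $\beta,\beta'>0$ such that a.s.
$$|J|^{\beta'}\le\nu_h(J)\le|J|^\beta\quad\text{for all sufficiently short }J\subset[-3/4,3/4].\tag{3.3}$$

**Lemma 3.2.** *Fix $\epsilon\in(0,\theta)$. Almost surely, $D_{h+g}(x,y)\le C\nu_{h+g}([x,y])^{\theta-\epsilon}$ for all sufficiently short $[x,y]\subset[-1/2,1/2]$.*

*Proof.* We join $x$ to $y$ by a sequence of rectangle crossings. These all lie in $B_1(0)$, where $g$ is bounded, so we may take $g=0$.

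For a dyadic interval $J=[z,z+r]$, consider the rectangles
$$[z-r,z+2r]\times[r,2r]\qquad\text{and}\qquad[z,z+r]\times[r/2,2r].$$
Let $N_J$ be the union of a horizontal crossing of the first and a vertical crossing of the second, each of $D_h$-length at most twice the infimum. Then $N_J$ is connected. It meets $N_{J'}$ whenever $J'$ is a half of $J$, or a neighbor of $J$ of the same length. Let $L_J$ be the total length of the two crossings.

Put $\zeta=\beta\epsilon/4$. We use (2.1), Lemma 2.2, the negative moments of $\nu_h$, and the Borel–Cantelli lemma. They show that a.s., for all sufficiently short dyadic $J=[z,z+r]\subset[-3/4,3/4]$,
$$L_J\le r^{-\zeta}M(z,r)^\theta\qquad\text{and}\qquad\nu_h(J')\ge r^\zeta M(z,r),$$
where $J'$ is $J$ or either of its neighbors. Hence
$$L_J\le r^{-2\zeta}\nu_h(J')^\theta.\tag{3.4}$$

Choose $n$ with $2^{-n}\le(y-x)/2<2^{1-n}$. Consider the following dyadic intervals:

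- a nested sequence containing $x$, with lengths $2^{-j}$ for $j\ge n$;
- a similar sequence containing $y$;
- the at most four intervals of length $2^{-n}$ lying between the two sequences.

Each of them is contained in $[x,y]$ or has a neighbor contained in $[x,y]$. The corresponding sets $N_J$ form a connected chain whose two ends converge to $x$ and $y$. By the continuity of $D_h$ on $\overline{\mathbb H}$, (3.3), and (3.4),
$$D_h(x,y)\le 6\sum_{j\ge n}2^{2\zeta j}\min\{\nu_h([x,y]),2^{-\beta j}\}^\theta\le6\,\nu_h([x,y])^{\theta-\epsilon}\sum_{j\ge0}2^{(2\zeta-\beta\epsilon)j}.$$
The last sum is finite. ∎

**Lemma 3.3.** *Fix $\epsilon\in(0,\theta)$. There is $\kappa>0$ such that a.s. the following holds for all small $\rho$. The intervals $[s,t]\subset[-1/2,1/2]$ which satisfy*
$$\nu_{h+g}([s,t])<\rho\qquad\text{and}\qquad D_{h+g}(s,t)<\nu_{h+g}([s,t])^{\theta+\epsilon}\tag{3.5}$$
*are all contained in one set of $\nu_{h+g}$-measure at most $C\rho^\kappa$.*

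We will show that distances are never much smaller than $M^\theta$. A pinch can therefore occur only where boundary length is much larger than $M$, and such places carry little length.

*Proof.* Put $\zeta=\beta\epsilon/4$ and $R_n=8^{2-n}$. Say that $[s,t]$ has *level* $n$ if $8^{-n}\le t-s<8^{1-n}$. In that case, choose $y\in8^{-n}\mathbb Z$ with $|y-s|\le8^{-n}$. Then
$$[s,t]\subset K_{n,y}:=[y-R_n/2,\,y+R_n/2].$$

*Step 1: a uniform lower bound for distances.* We claim that a.s., for all large $n$ and all $[s,t]$ and $y$ as above,
$$D_{h+g}(s,t)\ge C^{-1}R_n^\zeta M(y,R_n)^\theta.\tag{3.6}$$

Let $W(x,r)$ be the infimum of the $D_h$-lengths of paths in $\{z\in\mathbb H:r/4\le|z-x|\le r/2\}$ which join its two semicircles. By the boundary extension, $W(0,1)>0$ a.s. So by (2.1), the event
$$E(x,r)=\{W(x,r)\ge cM(x,r)^\theta\}$$
has a probability which does not depend on $(x,r)$ and tends to one as $c\to0$. By locality and Weyl scaling, it has the measurability required in Lemma 2.3.

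Fix a small $\eta\in(0,1/2)$. If $c$ is small enough, Lemma 2.3 shows that for each $x$, outside an event of probability $O(8^{-3n})$, some $E(x,8^{-j})$ with $n<j\le n+\lceil\eta n\rceil$ occurs. Almost surely, for all large $n$, this holds for every $x\in8^{-2n}\mathbb Z\cap[-1,1]$.

For such $x$ and $j$, and for $y\in8^{-n}\mathbb Z$ with $|x-y|\le2\cdot8^{-n}$, the variable $h_{8^{-j}}(x)-h_{R_n}(y)$ has variance at most $2(\eta n+3)\log8$. There are $O(n8^{2n})$ such triples. By the Gaussian tail bound, a.s. for large $n$ all these variables have absolute value at most $C_0\sqrt\eta\,n$, where $C_0$ is universal. If $\eta$ is small enough in terms of $\zeta$ and $\gamma$, it follows that for large $n$,
$$cM(x,8^{-j})^\theta\ge R_n^\zeta M(y,R_n)^\theta.$$

Given $[s,t]$ of level $n$, choose a grid point $x$ with $|x-s|\le8^{-2n}$, and then $j$ as above for which $E(x,8^{-j})$ occurs. For large $n$ we have $|s-x|<8^{-j}/4$ and $|t-x|>8^{-j}/2$. So every path in $\mathbb H$ from near $s$ to near $t$ crosses the half-annulus defining $W(x,8^{-j})$. This half-annulus lies in $B_1(0)$, where $g$ is bounded. This proves (3.6).

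*Step 2: intervals with too much length.* Call $K_{n,y}$ *heavy* if
$$Z_{n,y}:=\nu_h(K_{n,y})/M(y,R_n)>R_n^{-\zeta}.$$
For $|y|\le3/4$ and large $n$, the variable $Z_{n,y}$ has the law of $\nu_h([-1/2,1/2])$ and is independent of $M(y,R_n)$. Also $\mathbb E[M(y,R_n)]=R_n$. Fix $\lambda\in(1,4/\gamma^2)$ and put $\kappa_0=\zeta(\lambda-1)/2$. Then
$$\mathbb E\big[\nu_h(K_{n,y})\mathbf 1_{\{K_{n,y}\text{ heavy}\}}\big]\le R_n^{1+2\kappa_0}\,\mathbb E[\nu_h([-1/2,1/2])^\lambda].$$
Sum over the $O(R_n^{-1})$ values of $y$. By Markov's inequality and the Borel–Cantelli lemma, a.s. for large $n$ the heavy intervals $K_{n,y}$ have total $\nu_h$-measure at most $R_n^{\kappa_0}$.

*Step 3: conclusion.* Suppose that $[s,t]$ has a large level $n$ and that $K_{n,y}$ is not heavy. By (3.3), $\nu_h([s,t])\le R_n^\beta$. So (3.6) gives
$$D_{h+g}(s,t)\ge C^{-1}R_n^{2\zeta}\nu_h([s,t])^\theta\ge C^{-1}\nu_h([s,t])^{\theta+\epsilon/2}.$$
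The measures $\nu_h$ and $\nu_{h+g}$ are comparable on $[-1,1]$. Hence, for small $\rho$, every interval satisfying (3.5) lies in a heavy $K_{n,y}$ of its own level. By the lower bound in (3.3), this level satisfies $R_n\le C\rho^{1/\beta'}$. Summing the bound from Step 2 over these levels proves the lemma with $\kappa=\kappa_0/\beta'$. ∎

*Proof of Proposition 3.1.* By monotonicity in $\epsilon$, it suffices to treat one fixed $\epsilon$. By absolute continuity, we may suppose that the field is a free-boundary GFF on $\mathbb D$ plus a random constant.

Choose two Möbius maps $\mathbb H\to\mathbb D$ such that the images of $(-1/2,1/2)$ cover $\partial\mathbb D$. In each chart the transformed field has the form $h+g$ considered above. Every sufficiently short boundary interval lies in one of the two images. So Lemmas 3.2 and 3.3 give (3.1) for small $|s-t|$ and (3.2) for small $\rho$. Increasing $C$ covers the remaining cases. ∎

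## 4 Metric gluing

Throughout Sections 4.1–4.3 we fix a gluing pattern and realizations of the fields which satisfy Proposition 3.1. Only the roots are random. We write $P^i_\epsilon(\rho)$ for the set $P_\epsilon(\rho)$ of the $i$th disk.

### 4.1 A lower bound for quotient distances

Define the set of *good* points of the interface by
$$G_\epsilon(\rho)=\Sigma\setminus\bigcup_i\pi_i\big(P^i_\epsilon(\rho)-U_i\big).$$
It increases as $\rho$ decreases. Since $P^i_\epsilon(\rho)$ is open, the set of $(u,U_1,\dots,U_k)$ with $u\notin G_\epsilon(\rho)$ is $\sigma$-compact, and hence Borel.

**Lemma 4.1.** *For each $\epsilon\in(0,\min_i\theta_i)$ there are $C,\kappa>0$ such that every finite non-atomic Borel measure $m$ on $\Sigma$ which does not depend on the roots satisfies*
$$\mathbb E\big[m(\Sigma\setminus G_\epsilon(\rho))\big]\le C\rho^\kappa m(\Sigma).$$
*In particular, a.s. $m(G_\epsilon(\rho))\to m(\Sigma)$ as $\rho\to0$.*

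*Proof.* By Lemma 2.1(1), $m$-almost every $u$ has at most two preimages under each $\pi_i$. For each such preimage $t$, the point $t+U_i$ is uniform. Hence $\mathbb P[u\notin G_\epsilon(\rho)]\le2\sum_i|P^i_\epsilon(\rho)|$. Now integrate against $m$ and use (3.2). The last assertion follows by monotonicity in $\rho$. ∎

The next lemma holds for every choice of roots. Let $c(\rho)>0$ be the minimum of $D_{h_i}(b_i(s),b_i(t))$ over all $i$ and all $s,t$ with $|s-t|\ge\rho$.

**Lemma 4.2.** *Let $m$ be a finite Borel measure on $\Sigma$ such that*
$$m(\pi_i(I))\le K|I|^{a_i}\quad\text{for all }i\text{ and all intervals }I.\tag{4.1}$$
*Let $p\in(0,1]$ satisfy $pa_i\ge\theta_i+\epsilon$ for all $i$. For distinct $u,v\in\Sigma$, let $\delta(u,v)$ be the minimum of $m(\Gamma\cap G_\epsilon(\rho))$ over the arcs $\Gamma$ from $u$ to $v$, and set $\delta(u,u)=0$. Then $\delta$ is a pseudometric, and*
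$$\widetilde D(u,v)\ge\min\big\{(\delta(u,v)/K)^p,\ c(\rho)\big\}.$$

*Proof.* If $u\ne w$, the union of an arc from $u$ to $v$ and an arc from $v$ to $w$ contains an arc from $u$ to $w$. This gives the triangle inequality for $\delta$.

Take a chain of boundary points from $u$ to $v$. Consider one of its steps, from $b_i(s+U_i)$ to $b_i(t+U_i)$. If $|s-t|\ge\rho$, then the chain costs at least $c(\rho)$. So suppose that $|s-t|<\rho$ for every step. We claim that each step satisfies
$$D_{h_i}\big(b_i(s+U_i),b_i(t+U_i)\big)\ge\big(\delta(\pi_i(s),\pi_i(t))/K\big)^p.\tag{4.2}$$

Let $I$ be the shorter interval with endpoints $s,t$. The set $\pi_i(I)$ is path connected, so
$$\delta(\pi_i(s),\pi_i(t))\le m\big(\pi_i(I)\cap G_\epsilon(\rho)\big).$$
If $I+U_i$ is an $\epsilon$-pinch, then $\pi_i(I)$ contains no good point, and the right side of (4.2) is zero. If it is not a pinch, then the left side of (4.2) is at least
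$$|I|^{\theta_i+\epsilon}\ge|I|^{pa_i}\ge\big(m(\pi_i(I))/K\big)^p.$$
This proves (4.2). Now sum over the steps, using the subadditivity of $x\mapsto x^p$ and the triangle inequality for $\delta$. ∎

### 4.2 Measures on the interface

The following variant of Frostman's lemma produces measures which satisfy (4.1).

**Lemma 4.3.** *Let $\Gamma$ be an arc and $0<q<\Delta(\Gamma)$. There is a nonzero finite non-atomic measure $m_{\Gamma,q}$ on $\Gamma$, not depending on the roots, which satisfies (4.1) with $K=2$ and $a_i=q\theta_i$.*

*Proof.* For $E\subset\Sigma$, define
$$\mathcal C(E)=\inf\sum_j|I_j|^{q\theta_{i_j}},$$
where the infimum is over countable families of pairs $(i_j,I_j)$ with $E\subset\bigcup_j\pi_{i_j}(I_j)$. This set function is monotone and subadditive, and it vanishes on points.

We first show that $\mathcal C(\Gamma)>0$. If not, choose for each $n$ a cover of $\Gamma$ whose sum is at most $2^{-n}$. Let $A_i$ be the set of times which, for infinitely many $n$, lie in an interval of the $n$th cover with index $i$. Then $\dim A_i\le q\theta_i$. A point of $\Gamma$ with finitely many preimages lies in $\bigcup_i\pi_i(A_i)$, by the pigeonhole principle. The remaining points form a countable set by Lemma 2.1(1), and we add one preimage of each to $A_1$. This gives $\Delta(\Gamma)\le q$, a contradiction.

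Parameterize $\Gamma$ by $[0,1]$ and set $F(y)=\mathcal C(\Gamma([0,y]))$. Then $F(0)=0<F(1)$, and
$$0\le F(y')-F(y)\le\mathcal C(\Gamma([y,y']))\quad\text{for }y\le y'.\tag{4.3}$$
Let $\sigma$ be as in Lemma 2.1(2). The set $\Gamma((y,y'])$ lies in the image of the interval between $\sigma(y+)$ and $\sigma(y')$, whose length tends to zero as $y'\downarrow y$. So $F$ is right continuous. Left continuity follows in the same way.

Let $m_{\Gamma,q}$ be the image of the Stieltjes measure $dF$ under $\Gamma$. For an interval $I$, the set $\Gamma\cap\pi_i(I)$ has at most two components, each a point or a subarc. By (4.3), each component has mass at most $|I|^{q\theta_i}$. ∎

### 4.3 Proof of Theorem 1.7

*Step 1: the upper bound.* By (3.1), the map $\pi_i:\mathbb T\to(\Sigma,\widetilde D)$ is Hölder continuous with every exponent less than $\theta_i$. Hence $\dim(\pi_i(A);\widetilde D)\le\dim A/\theta_i$ for all $A\subset\mathbb T$, and so $\dim(\Gamma;\widetilde D)\le\Delta(\Gamma)$.

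Suppose that $\Delta(\Gamma)<1$, and let $u\in\Gamma$. The Lipschitz function $\widetilde D(u,\cdot)$ maps $\Gamma$ to a connected subset of $\mathbb R$ of dimension less than one. This subset is a point, so $\Gamma$ has diameter zero.

*Step 2: the lower bound.* Let $\mathcal A$ be as in Lemma 2.1(3). By Lemma 4.1, the following holds with probability one. For all $\Gamma\in\mathcal A$, all rational $q\in(1,\Delta(\Gamma))$, and all rational $\epsilon\in(0,\min_i\theta_i)$,
$$m_{\Gamma,q}(G_\epsilon(\rho))>0\quad\text{for all small }\rho.\tag{4.4}$$

Fix such $\Gamma$ and $q$, and take $\epsilon$ so small that
$$p:=\max_i\frac{\theta_i+\epsilon}{q\theta_i}<1.$$
Choose $\rho$ as in (4.4), and define $\delta$ from $m_{\Gamma,q}$ as in Lemma 4.2. Since $\delta$ is bounded, that lemma gives $\delta\le C\widetilde D^{1/p}$ on $\Sigma$.

As $m_{\Gamma,q}$ is non-atomic, some subarc of $\Gamma$ carries exactly half of the good mass. Its endpoints $u,v$ satisfy $\delta(u,v)>0$, for either type of pattern. The function $\delta(u,\cdot)$ is therefore non-constant on $\Gamma$. It is $(1/p)$-Hölder with respect to $\widetilde D$, so it maps $\Gamma$ onto a nondegenerate interval. It follows that $\dim(\Gamma;\widetilde D)\ge1/p$.

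Letting $\epsilon\to0$ and $q\to\Delta(\Gamma)$ proves assertion 2 for $\Gamma\in\mathcal A$. It extends to all arcs by Lemma 2.1(3) and the countable stability of $\Delta$.

*Step 3: separation of points.* Assume that $\Delta>1$ on all arcs, and let $u\ne v$ be points of $\Sigma$. There are one or two arcs from $u$ to $v$. Choose a member $\Gamma$ of $\mathcal A$ inside each, and a rational $q>1$ smaller than each of the values $\Delta(\Gamma)$.

Let $m$ be the sum of the corresponding measures $m_{\Gamma,q}$. It satisfies (4.1) with $K=4$. Choose $\epsilon$ and $p$ as in Step 2. By (4.4), $\delta(u,v)>0$ for small $\rho$, so Lemma 4.2 gives $\widetilde D(u,v)>0$. By Section 2.1, the gluing is non-degenerate. ∎

### 4.4 Gluing along the Brownian tree

*Proof of Theorem 1.1.* Let $e$ be the Brownian excursion which codes $\mathcal T$. Write $\pi$ for the quotient map and $U$ for the root of the disk.

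*Step 1: computing $\Delta$.* Almost surely, $e$ is $a$-Hölder for every $a<1/2$. If $\pi(A)$ contains an arc, then $e(A)$ contains a nondegenerate interval, and so $\dim A\ge1/2$.

For rational $q\in(0,1)$, let
$$Z_q=\Big\{t\in[q,1]:e(t)=\min_{[q,t]}e\Big\}.$$
Then $\pi(Z_q)$ is the ancestral line of $\pi(q)$. These lines cover every arc apart from its endpoints.

On compact subintervals of $(0,1)$, the increments of $e$ are absolutely continuous in law with respect to those of Brownian motion. By Lévy's theorem, the times at which Brownian motion attains its running minimum have the law of its zero set. That set has locally finite Hausdorff measure in the gauge $(r\log\log(1/r))^{1/2}$ [TW]. Therefore a.s.
$$\mathcal H^{1/2}(Z_q)=0\quad\text{for all rational }q,\tag{4.5}$$
where $\mathcal H^{1/2}$ is $\frac12$-dimensional Hausdorff measure. We conclude that every arc satisfies
$$\Delta(\Gamma)=\frac1{2\theta}=\frac{d_\gamma}4.$$

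Theorem 1.7 now gives collapse for $\gamma<\sqrt{8/3}$. For $\gamma>\sqrt{8/3}$, it gives non-degeneracy and the dimension of arcs.

The topological quotient $X$ is a sphere by Moore's theorem, as in [LGP, Section 2]. Indeed, place the convex hulls of the equivalence classes in a second disk attached along the boundary. They partition that disk. Together with the interior points of the first disk, they form an upper semicontinuous decomposition of the sphere into non-separating continua, whose quotient is $X$.

*Step 2: the case $\gamma=\sqrt{8/3}$.* We give a short proof of the result of [FS2] in our setting. Up to deterministic scaling constants, the quantum disk is the free Brownian disk of perimeter one ([MS, Corollary 1.5] and [GM2, Corollary 1.4]). In that disk, the distances from a uniform boundary point evolve along the boundary as a constant multiple of a five-dimensional Bessel bridge [LG]. Hence, with a deterministic $C$,
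$$\mathbb E\big[D_h(b(s+U),b(t+U))\big]\le C|s-t|^{1/2}.\tag{4.6}$$

Condition on $e$, and fix a rational $q$ and $\eta>0$. By (4.5), the compact set $Z_q$ has a finite cover by intervals $[s_j,t_j]$ with $\sum_j(t_j-s_j)^{1/2}\le\eta$. After merging and shrinking them, we may assume that they are disjoint, are listed in increasing order, and have endpoints in $Z_q$.

The running minimum of $e$ started from $q$ is constant on each gap, so $\pi(t_j)=\pi(s_{j+1})$. The intervals therefore form a chain from $\pi(q)$ to $\pi(1)$. By (4.6) and independence, its expected cost is at most $C\eta$. Thus a.s. $\widetilde D(\pi(q),\pi(1))=0$ for all rational $q$. By continuity, $\mathcal T$ has diameter zero.

*Step 3: the dimension of the tree.* Let $\gamma>\sqrt{8/3}$, so that $\theta<1/2$. By (3.1), $\dim(\mathcal T;\widetilde D)\le1/\theta$. For the reverse inequality we bound the mass of small balls under the image $\mu$ of Lebesgue measure by $\pi$.

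Choose $a<1/2$ and $\epsilon\in(0,\theta)$ with $p:=(\theta+\epsilon)/a<1$. Let $K$ be an $a$-Hölder constant for $e$ on $\mathbb T$. Fix $t\in(0,1)$. For dyadic $\ell=2^{-n}<e(t)$, define:

- $\Gamma_\ell$, the part of the ancestral line of $\pi(t)$ with heights in $[e(t)-\ell,e(t)]$;
- $m_\ell$, the measure on $\Gamma_\ell$ given by Lebesgue measure on heights;
- $S_\ell$, the maximal interval containing $t$ on which $e\ge e(t)-\ell$.

Then $m_\ell(\pi(I))\le K|I|^a$ for all intervals $I$, and $\pi^{-1}(\Gamma_\ell)\subset S_\ell$. If $s\notin S_\ell$, the arc from $\pi(t)$ to $\pi(s)$ contains $\Gamma_\ell$.

Brownian motion fails to drop by $\ell$ within time $\ell^{2-\epsilon}/2$ with probability $O(\ell^{\epsilon/2})$. By the Borel–Cantelli lemma and local absolute continuity, a.s.
$$|S_\ell|\le\ell^{2-\epsilon}\le\ell\quad\text{for all small dyadic }\ell.\tag{4.7}$$
By Lemma 4.1, Markov's inequality, and the Borel–Cantelli lemma, a.s.
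$$m_\ell\big(G_\epsilon(\ell^{1/4})\big)\ge\ell/2\quad\text{for all small dyadic }\ell.\tag{4.8}$$
By (3.2), there is a.s. some $\rho\le1/4$ with $\rho^{\epsilon/2}\le1/2$ and $t+U\notin P_{\epsilon/2}(2\rho)$. We claim that for small $\ell$,
$$\Gamma_\ell\cap G_\epsilon(\ell^{1/4})\subset G_\epsilon(\rho).\tag{4.9}$$

If (4.9) fails, then some $\epsilon$-pinch $I$ with $\ell^{1/4}\le|I|<\rho$ meets $S_\ell+U$. By (4.7), extending $I$ by at most $\ell$ at one end gives an interval $I'$ which contains $t+U$ and has length less than $2\rho$. By (3.1), the distance between the boundary points at the ends of $I'$ is less than
$$|I|^{\theta+\epsilon}+C\ell^{\theta/2}\le2|I|^{\theta+\epsilon}\le|I'|^{\theta+\epsilon/2}.$$
The first inequality holds for small $\ell$ because $(\theta+\epsilon)/4<\theta/2$. So $I'$ is an $(\epsilon/2)$-pinch, contrary to the choice of $\rho$. This proves (4.9).

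By (4.8), (4.9), and Lemma 4.2, for small dyadic $\ell$ we have
$$\widetilde D(\pi(t),\pi(s))\ge\big(\ell/(2K)\big)^p\quad\text{for all }s\notin S_\ell.$$
By (4.7), the open $\widetilde D$-ball about $\pi(t)$ with this radius has $\mu$-mass at most $\ell^{2-\epsilon}$. By Fubini's theorem, a.s. the lower local dimension of $\mu$ is at least $(2-\epsilon)/p$ at $\mu$-almost every point. The mass distribution principle gives $\dim(\mathcal T;\widetilde D)\ge(2-\epsilon)/p$. Letting $\epsilon\to0$ and $a\to1/2$ gives the lower bound $1/\theta=d_\gamma/2$. ∎

### 4.5 Gluing along homeomorphisms

*Proof of Theorem 1.2.* A length-preserving identification glues $b_1(t)$ to $b_2(f(t))$, where $f(t)=\pm t+c$. Let $U$ be uniform and take $U_1=U$ and $U_2=\pm U$, with the same sign. The resulting equivalence relation does not depend on $U$. So the conclusions of Theorem 1.7 hold for every such $f$, on a single event of probability one for the fields.

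If $A$ is a subset of an arc $\Gamma$, then at least one of $A$ and $f(\Gamma\setminus A)$ has dimension one. By (1.1), $\Delta(\Gamma)\ge\min(d_{\gamma_1},d_{\gamma_2})/2$. Equality is attained by $A=\Gamma$ or $A=\emptyset$. This value exceeds one, so assertions 2 and 3 of Theorem 1.7 apply. ∎

*Proof of Theorem 1.3.* Let $f$ be $a$-Hölder, and let $A$ be a subset of an arc $\Gamma$. If $\dim A<a$, then $\dim f(A)<1$, and so $\dim f(\Gamma\setminus A)=1$. By (1.1), $\Delta(\Gamma)\ge a/\theta$. For a tree with an $a$-Hölder contour function, the same bound follows as in Step 1 of the proof of Theorem 1.1. Assertion 1 now follows from Theorem 1.7(3).

Next let $a<\theta$. Enumerate the open intervals of $(0,1)$ with rational endpoints as $O_1,O_2,\dots$. Inductively choose a self-similar Cantor set $K_j\subset O_j$ of dimension $a$ which lies in a single component of $\mathbb T\setminus(K_1\cup\dots\cup K_{j-1})$. Its natural probability measure $\mu_j$ satisfies $\mu_j(I)\le C_j|I|^a$ for some $C_j\ge1$.

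Let $c_j=c\,2^{-j}/C_j$, where $c$ is chosen so that $\sum_jc_j=1$, and set
$$f(t)=\sum_jc_j\,\mu_j([0,t]).$$
This is an $a$-Hölder homeomorphism of $\mathbb T$. The set $A=\bigcup_jK_j$ has dimension $a$.

For each $n$, the set $f(\mathbb T\setminus A)$ is covered by the sets $f(O)$, where $O$ ranges over the components of $\mathbb T\setminus(K_1\cup\dots\cup K_n)$. Each $K_j$ with $j>n$ lies in a single such component. So for every $s\in(0,1)$,
$$\sum_O|f(O)|^s\le\sum_{j>n}c_j^s\longrightarrow0\qquad\text{as }n\to\infty.$$
Thus $\dim f(\mathbb T\setminus A)=0$, and (1.1) gives $\Delta(\Sigma)\le a/\theta<1$. By Theorem 1.7(1), the interface has diameter zero. ∎
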